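# Detecting Every Weak Incoherent Error Through Periodic Driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Telling incoherent errors from miscalibration is a basic task in operating quantum computers and simulators. An inexpensive approach is to repeat one cycle of evolution and record the probability of returning to the initial state. The known signatures of unitarity in such data, including the exponential scaling law of Green et al., are necessary conditions and do not guarantee that a given error will be seen. In this work, we derive a signature that is also sufficient. We assume a nonresonant drive and an initial state whose weights on the eigenstates are positive and below 1/2. A fixed finite set of recurrence probabilities of a weakly noisy cycle can then be reproduced by a closed system, of any dimension, if and only if the cycle is unitary. Every weak incoherent error of size $\epsilon$ is detected using $O(1/\epsilon)$ cycles, which is optimal, with a tolerance to preparation and measurement errors that is independent of $\epsilon$. For typical drives the prefactors are polynomial in the dimension. We prove that a polynomial dependence is unavoidable and that the threshold 1/2 is sharp. We also give an explicit five-cycle inequality that detects depolarizing noise at the optimal cost.

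## I. Introduction

The errors of a quantum device call for different remedies according to their character. A coherent error can often be removed by recalibration, whereas an incoherent one requires better isolation, mitigation or error correction. A diagnostic that separates the two should never flag a unitary evolution, and it should be guaranteed to flag the noise.

Several strategies exist when the experimenter has enough control. Unitarity can be estimated from random gate sequences or random input states [3,4], and incoherent infidelity from sequences that alternate a circuit with its pulse inverse [5]. Recently, Cai [6] and Bao, Cai and Shang [7] showed that local dissipation of strength $\epsilon$ can be detected in the optimal evolution time $O(1/\epsilon)$, independently of system size. Their protocols use short evolutions combined with Pauli twirling or entangled probes. Other approaches analyze a time series under a bound on the dimension [8] or on the energy [9].

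Periodic operator evolution (POE) asks for less: one initial state, repetitions of one cycle, and one two-outcome measurement. Pandit et al. [2] derived inequalities that the resulting data obey under unitary evolution in any dimension. Green et al. [1] added an exponential scaling law and used it to observe amplitude damping on trapped ions. That law is asymptotic, its onset depends on a spectral gap, and no converse was given. Moreover, as we explain in Sec. II, finite data from any unital channel, such as dephasing or depolarization, have exactly the spectral form from which these constraints are derived.

In this paper we obtain a converse from the same measurements. We find a factorization law that holds at finite times for closed systems of every dimension, and we prove that for typical drives every sufficiently weak non-unitary channel breaks it. No locality or other structure is assumed of the noise. To our knowledge, this is the first such guarantee for a dimension-independent test based on a single recurrence probability. It attains the $1/\epsilon$ scaling of Refs. [6,7] with no ancilla and no control between cycles. The price is a prefactor that grows with dimension, which we show is unavoidable for these measurements.

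Two earlier ideas lie behind the argument. One is that a generic sparse signal is determined by its autocorrelation [10]. We need a stable version in which the competing signal is an arbitrary probability measure. The other is that dissipation can lift the zeros of a Loschmidt echo [11,12].

In Sec. II we describe the data that closed systems can produce. We derive the factorization law in Sec. III and present our main result, Theorem 2, in Sec. IV. Before concluding in Sec. VI, we give in Sec. V a short inequality for tailored drives and the limits that apply to every POE test. All results are analytical.

## II. Closed Sequences from POE Measurements

A system of dimension $d$ is prepared in $\rho_0=|\psi\rangle\langle\psi|$, and one cycle of the drive applies a channel $\mathcal E$. The POE measurements are the recurrence probabilities
$$R_k=\langle\psi|\mathcal E^k(\rho_0)|\psi\rangle .$$

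We call a sequence $P_k$ *closed* if $P_k=|\langle\phi|V^k|\phi\rangle|^2$ for some unitary $V$ and unit vector $\phi$, in a Hilbert space of any finite or infinite dimension. By the spectral theorem, this is equivalent to
$$P_k=\Big|\int e^{ikx}d\mu(x)\Big|^2=\iint e^{ik(x-y)}\,d\mu(x)\,d\mu(y) \tag{1}$$
for a probability measure $\mu$ on the circle. Thus $P_{-k}=P_k$, and rotating or reflecting $\mu$ leaves $P$ unchanged.

A test that assumes nothing about the dimension must accept every closed sequence. In particular, it cannot treat damping as evidence of noise. Convolving $\mu$ with a Poisson kernel multiplies $P_k$ by a decaying exponential, and the result is still closed.

The constraints of Refs. [1,2] use only a weaker consequence of Eq. (1), namely that $R_k=\int\cos(kx)\,d\sigma(x)$ for a probability measure $\sigma$. For example, the quantity studied in Ref. [1] is
$$S_n=4^{-n}\sum_{|k|\le n}(-1)^k\binom{2n}{n-k}R_{|k|}=\int\sin^{2n}(x/2)\,d\sigma(x).$$
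When $\sigma$ has finite support this is a positive sum of exponentials, whose leading term gives the scaling law.

A unital channel is a contraction in the Hilbert–Schmidt norm [13]. By Sz.-Nagy's theorem [14], the powers of a contraction are compressions of the powers of a unitary, so its data also have a representing measure $\sigma$. By Carathéodory's theorem, $\sigma$ can be given finite support when only finitely many $R_k$ are known. Without prior spectral information, those constraints therefore cannot certify unital noise from a finite record. To go further, we use the product structure of Eq. (1).

## III. Factorization of POE Measurements

In this section we show that the early data of a closed system constrain its data at all later times.

Let $U|j\rangle=e^{i\theta_j}|j\rangle$ be a unitary on $\mathbb C^d$, with phases chosen so that $|\psi\rangle=\sum_j\sqrt{w_j}|j\rangle$. Its recurrence probabilities are $R^U_k=|\sum_jw_je^{ik\theta_j}|^2$. Write $|x|_{\mathbb T}$ for the distance from $x$ to $2\pi\mathbb Z$. We call $(U,\psi)$ *admissible*, with parameters $\Delta,\chi,w_*>0$, if

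1. $|\sum_jn_j\theta_j|_{\mathbb T}\ge\Delta$ for every nonzero integer vector $n$ with $\sum_j n_j=0$ and $\sum_j|n_j|\le6$;
2. $w_*\le w_j\le(1-\chi)/2$ for every $j$.

The second condition forces $d\ge3$. A Haar-random drive is admissible for some parameters with probability $1-d\,2^{1-d}$. With probability $1-O(1/d)$ one can take $\Delta=d^{-7}$, $w_*=d^{-3}$ and $\chi=1/3$ (Appendix D).

The set of beat frequencies $\Omega=\{\theta_i-\theta_j\}$ consists of $d^2-d+1\ge7$ points of the circle separated by at least $\Delta$. Hence $\Delta<1$. Let $v(x)$ be the distance from $x$ to $\Omega$, let $M$ be the least even integer with $M\ge4\pi d/\Delta$, and put
$$L=3d^2M\ge1000/\Delta .$$

In Appendix A we construct trigonometric polynomials $F$ and $h_\omega$, for $\omega\in\Omega$, of degree at most $L$ and with values in $[0,1]$, such that
$$F|_\Omega=0,\qquad F\ge \frac{v^2}{14},\qquad |h_\omega(x)-\delta_{\omega\omega'}|\le\frac{L^2}{2}|x-\omega'|_{\mathbb T}^2\quad(\omega'\in\Omega). \tag{2}$$
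By Parseval's identity and the Cauchy–Schwarz inequality, the absolute values of the Fourier coefficients of each sum to at most $2\sqrt L$.

Writing $h_\omega(x)=\sum_k\hat h_\omega(k)e^{ikx}$, we define the *line strengths* of a sequence $P$ at time $t$ by
$$c_\omega(t)=\sum_{|k|\le L}\hat h_\omega(k)P_{t+k}.$$
If $P_k$ is within $\eta$ of $\sum_{\omega\in\Omega} a_\omega e^{ik\omega}$ for $|k-t|\le L$, then
$$|c_\omega(t)-a_\omega e^{it\omega}|\le2\sqrt L\,\eta. \tag{3}$$
We write $c_{ij}$ for the strength at $\theta_i-\theta_j$.

**Theorem 1 (factorization law).** *Let $(U,\psi)$ be admissible. Let $P$ be a closed sequence with $|P_k-R^U_k|\le\eta$ for $0\le k\le L$, and suppose that $\zeta=3L^3\eta/\chi\le1/4$. Then for every integer $t$ there are complex numbers $\beta_1,\dots,\beta_d$ such that*
$$|c_{ij}(t)-\beta_i\bar\beta_j|\le\zeta\quad(i\ne j),\qquad\Big|c_0(t)-\sum_i|\beta_i|^2\Big|\le\zeta. \tag{4}$$

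The $\beta_i$ may drift or decay with $t$, but the constant part of the signal must follow the beats. The error $\zeta$ depends neither on $t$ nor on the dimension of the system that produces $P$.

### Proof by Spectral Analysis

We show that most of the measure $\mu$ in Eq. (1) lies near a rotated or reflected copy of $\{\theta_j\}$.

Since $F$ vanishes on $\Omega$, we have $\sum_k\hat F(k)R^U_k=0$. Therefore
$$\iint v(x-y)^2\,d\mu\,d\mu\le14\sum_k\hat F(k)P_k\le28\sqrt L\,\eta\le L\eta .$$
Some $y_0$ then satisfies $\int v(x-y_0)^2d\mu(x)\le L\eta$. Rotating $\mu$, we may assume that $\int v^2d\mu\le L\eta$.

Give each point $x$ a label $\alpha(x)$, a nearest point of $\Omega$, and let $m_\alpha$ be the mass with label $\alpha$. Each nonzero label equals $\theta_i-\theta_j$ for a unique pair $(i,j)$, which we regard as a cell in a $d\times d$ array. Call two labels *compatible* if their difference lies in $\Omega$. By condition 1, this happens exactly when one of them is zero or the two share a row or a column. Otherwise their difference is at distance at least $\Delta$ from $\Omega$.

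If $x$ and $y$ have incompatible labels, then $v(x)+v(y)+v(x-y)\ge\Delta$. Squaring and integrating bounds the mass of such ordered pairs by
$$\frac{9L\eta}{\Delta^2}\le\frac{L^3\eta}{24}=\frac{\chi\zeta}{72}\equiv\xi. \tag{5}$$
If their labels are compatible, Eq. (2) gives
$$\big|h_\omega(x-y)-\delta_{\omega,\alpha(x)-\alpha(y)}\big|\le L^2\big[v(x)^2+v(y)^2\big], \tag{6}$$
and the right side has integral at most $2L^3\eta$.

Next we show that the mass cannot concentrate on two labels. By Eq. (1),
$$c_\omega(t)=\iint e^{it(x-y)}h_\omega(x-y)\,d\mu\,d\mu. \tag{7}$$
Apply Eq. (6) to pairs with equal labels, use $h_0\ge0$ on the other pairs, and then use Eq. (3) at $t=0$. This gives
$$\sum_\alpha m_\alpha^2\le c_0(0)+2L^3\eta\le\sum_jw_j^2+3L^3\eta\le\frac12-\frac\chi4 .$$
Hence $m_0<3/4$, and any two labels together have mass at most $\sqrt{1-\chi/2}\le1-\chi/4$.

The nonzero labels have total mass above $1/4$. By Eq. (5), for at least one cell $\alpha$, the labels incompatible with $\alpha$ have mass at most $4\xi$. Let $r$ be the mass of the other cells in its row, and $s$ that of the other cells in its column. Then
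$$r+s\ge\chi/4-4\xi\ge\chi/8.$$
These two groups of cells are incompatible with each other, so $2rs\le\xi$ and $\min(r,s)\le8\xi/\chi$. It follows that a single row or column, together with the label zero, carries all the mass except at most $12\xi/\chi=\zeta/6$.

Reflection exchanges rows and columns, so we may assume that these labels are $\theta_i-\theta_{j_0}$ for $i=1,\dots,d$. Let $G_i$ be the set of points with the $i$th of these labels, and put
$$G=\bigcup_iG_i,\qquad\beta_i=\int_{G_i}e^{itx}d\mu(x).$$
In Eq. (7), the complement of $G\times G$ contributes at most $\zeta/3$. On $G_i\times G_j$, Eq. (6) lets us replace $h_\omega(x-y)$ by $\delta_{\omega,\theta_i-\theta_j}$, with a total error of at most $2L^3\eta\le2\zeta/3$. What remains is $\beta_i\bar\beta_j$ for $\omega=\theta_i-\theta_j\neq0$, and $\sum_i|\beta_i|^2$ for $\omega=0$. ∎

## IV. Detection of Arbitrary Incoherent Errors

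In this section we show that every weak incoherent error breaks the factorization law.

We separate a channel into coherent and incoherent parts by the polar decomposition of Ref. [15]. Choose Kraus operators $K_0,K_1,\dots$ of $\mathcal E$ that are orthogonal in the Hilbert–Schmidt inner product, with $K_0$ of largest norm. The *incoherent error* is
$$\epsilon=1-\operatorname{tr}(K_0^\dagger K_0)/d .$$
This is one minus the largest eigenvalue of the Choi state, and it vanishes exactly when $\mathcal E$ is unitary. The *unitary part* $U$ of $\mathcal E$ is the unitary factor in the polar decomposition of $K_0$. It includes any miscalibration.

For admissible $(U,\psi)$, define
$$\kappa=\chi w_*^2,\qquad T=\Big\lceil\frac{100d^2L^4}{\chi\kappa}\Big\rceil,\qquad\epsilon_0=\frac{\kappa}{200d^2T}.$$
We compare the data with closed systems on an early and a late window:
$$D_t=\inf_{P\text{ closed}}\ \max_{k\in I_t}|R_k-P_k|,\qquad I_t=\{0,\dots,L\}\cup\{t-L,\dots,t+L\}.$$

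**Theorem 2 (main result).** *Let $\mathcal E$ be any channel with incoherent error $\epsilon$ and unitary part $U$, and let $(U,\psi)$ be admissible. For every integer $t\ge T$ with $t\epsilon\le2T\epsilon_0$,*
$$\frac{t\epsilon}{T}\le D_t\le6d\,t\epsilon. \tag{8}$$
*In particular, if $\epsilon\le\epsilon_0$, then $R_0,\dots,R_{T+L}$ agree with a closed sequence if and only if $\mathcal E$ is unitary.*

The depth $T+L$ does not depend on the type or strength of the noise. Equation (8) also bears on the question in Ref. [1] of whether POE constraints can quantify purity loss: the violation determines $\epsilon$ up to a factor that is independent of the noise.

### A. Proof by Comparison of Line Strengths

Put $\nu=d\epsilon$ and $\tau=t\nu$, so that $\tau\le\kappa/(100d)\le\kappa/300$. For $a\ge1$ let $J_a=U^\dagger K_a$, and let $B=\sum_{a\geq1}J_a^\dagger J_a$, which has trace $\nu$.

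We use three estimates from Appendix B. First, the states $\tilde\rho_k=U^{-k}\mathcal E^k(\rho_0)U^k$ obey
$$\|\tilde\rho_k-\tilde\rho_l\|_1\le3\nu|k-l|. \tag{9}$$
Second, the operators $J_a$ are nearly traceless:
$$|\operatorname{tr}J_a|^2\le d\nu^2\operatorname{tr}(J_a^\dagger J_a). \tag{10}$$
Third, the matrix $X_{ij}=\sqrt{w_iw_j}\langle i|\tilde\rho_t|j\rangle$ has the expansion
$$X_{ij}=w_iw_j(1+t\Gamma_{ij})+\delta_{ij}\,t\sum_a\sum_{l\ne i}|J_{a,il}|^2w_iw_l+\sqrt{w_iw_j}\,E_{ij}, \tag{11}$$
where
$$\Gamma_{ij}=\sum_aJ_{a,ii}\overline{J_{a,jj}}-\frac{B_{ii}+B_{jj}}2,\qquad|\Gamma_{ij}|\le2\nu,\qquad|E_{ij}|\le\frac{\kappa\tau}{16d}.$$

Equation (9) gives $|R_k-R^U_k|\le3\nu k$. Since $t+L\le2t$, this proves the upper bound in Eq. (8). For the lower bound, assume $\epsilon>0$. We construct a combination of line strengths that noise raises at first order in $\tau$, and that a closed system can raise only at second order.

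*The combination.* Let $s_i=[w_i^2-\kappa(1-1/d)]^{1/2}$. Then $(1-\chi)w_i\le s_i\le w_i$, so $\sum_is_i\ge1-\chi\ge2\max_is_i$. There are therefore planar vectors $\mathbf s_i$ of lengths $s_i$ that sum to zero. (This polygon condition is the known criterion for a vector to lie in the kernel of a correlation matrix [16].) Define
$$Y_{ij}=\mathbf s_i\cdot\mathbf s_j+\kappa(\delta_{ij}-1/d).$$
With $\mathbf 1$ the vector of ones,
$$Y_{ii}=w_i^2,\qquad Y\mathbf 1=0,\qquad Y\succeq\kappa(I-\mathbf 1\mathbf 1^{\mathsf T}/d). \tag{12}$$
The matrix $C_{ij}=Y_{ij}/(w_iw_j)$ is positive semidefinite with unit diagonal, so $|C_{ij}|\le1$. Our combination is the real number
$$Q=\sum_{ij}C_{ij}X_{ij}=\operatorname{tr}X+\sum_{i\ne j}C_{ij}X_{ij}.$$

*Its value under noise.* Insert Eq. (11). Because $Y\mathbf 1=0$, the zeroth-order term and the terms containing $B$ vanish. The remainder $E$ contributes at most $\kappa\tau/16$, since $\sum_{ij}\sqrt{w_iw_j}\le d$. Using Eq. (12) for the diagonal entries of $J_a$, and $w_iw_l\ge\kappa$ for the others, we find
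$$Q\ge t\kappa\sum_a\Big[\operatorname{tr}(J_a^\dagger J_a)-\frac{|\operatorname{tr}J_a|^2}d\Big]-\frac{\kappa\tau}{16}\ge\kappa\tau\Big(1-\nu^2-\frac1{16}\Big)\ge\frac34\kappa\tau. \tag{13}$$
The second step is Eq. (10).

*Its value if a closed system fits the data.* Suppose that a closed sequence $P$ is within $t\epsilon/T$ of $R$ on $I_t$. Put $\eta=4L\tau/T$, which is at least $t\epsilon/T+3\nu L$. By Eq. (9), $P_k$ is within $\eta$ of $R^U_k$ on the early window, and within $\eta$ of $\sum_{ij}X_{ij}e^{ik(\theta_i-\theta_j)}$ on the late window. Also,
$$\zeta+2\sqrt L\,\eta\le\frac{4L^3\eta}\chi\le\frac{\kappa\tau}{6d^2}\equiv\zeta'<\frac14 ,$$
so Theorem 1 applies. Set $u_i=\beta_ie^{-it\theta_i}/w_i$. Equations (3) and (4) give
$$|X_{ij}-w_iw_ju_i\bar u_j|\le\zeta'\quad(i\ne j),\qquad\Big|\operatorname{tr}X-\sum_iw_i^2|u_i|^2\Big|\le\zeta'. \tag{14}$$
Comparing with Eq. (11), for $i\ne j$ we have
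$$|u_i\bar u_j-1|\le2\tau+\frac{\kappa\tau}{16dw_*}+\frac{\zeta'}{w_*^2}\le3\tau\le0.01 .$$

Given $i\ne j$, choose a third index $l$. Then $|u_l|^2=|u_i\bar u_l||u_j\bar u_l|/|u_i\bar u_j|>4/9$ and $|u_i-u_j||u_l|\le6\tau$, so $|u_i-u_j|\le9\tau$. Since $Y\mathbf 1=0$ and $|Y_{ij}|\le w_iw_j$, Eq. (14) yields
$$Q\le\sum_{ij}Y_{ij}(u_i-u_1)\overline{(u_j-u_1)}+d^2\zeta'\le81\tau^2+\frac{\kappa\tau}6<\frac12\kappa\tau .$$
This contradicts Eq. (13) and proves the lower bound. The last statement of the theorem is the case $t=T$. ∎

### B. Cost and Robustness to SPAM Errors

Theorem 2 gives a test that needs only the numbers $L$, $T$ and $\epsilon_0$, with no further knowledge of $U$. Fix a target sensitivity $\epsilon_1\in(0,\epsilon_0]$ and a failure probability $\delta$, and let $S=\lceil\log_2(\epsilon_0/\epsilon_1)\rceil$. For each $s=0,\dots,S$:

1. Put $t=2^sT$ and estimate all the probabilities in $I_t$ to accuracy $\epsilon_0/8$, with failure probability at most $\delta\,2^{s-S-1}$.
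2. Reject if the estimates are farther than $\epsilon_0/2$ from every closed sequence.

We allow state preparation and measurement (SPAM) errors. Suppose that the trace-distance error of the preparation and the operator-norm error of the measurement add up to at most $\epsilon_0/8$. Each probability then shifts by at most that amount, whatever the depth. With probability at least $1-\delta$, all estimates are within $\epsilon_0/4$ of their SPAM-free values.

In that event, every closed system of any dimension is accepted. For a channel as in Theorem 2 with $\epsilon_1\le\epsilon\le\epsilon_0$, some $s$ satisfies $\epsilon_0\le2^s\epsilon<2\epsilon_0$. Equation (8) then gives $D_t\ge\epsilon_0$, and the test rejects.

By Hoeffding's inequality, each depth at stage $s$ needs $O(\epsilon_0^{-2}[\log(L/\delta)+S-s])$ shots. Summing over stages, the total number of cycles is
$$O\!\left(\frac{LT\log(L/\delta)}{\epsilon_0}\cdot\frac1{\epsilon_1}\right). \tag{15}$$
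For typical drives, the prefactor and the inverse SPAM tolerance are polynomial in $d$. These bounds count experimental resources. We make no claim about the classical cost of computing the distance to the closed sequences.

## V. Extensions and Limits

### A. A Five-Cycle Inequality for Tailored Drives

The constants above are very large. In this section we show that when the drive can be chosen, the product structure of Eq. (1) gives a test with small ones.

**Theorem 3.** *Every closed sequence satisfies, for every integer $m\ge1$ and with $\ell=1-\sqrt{P_{2m}}$,*
$$|P_{5m}-3P_{3m}+2P_m|\le4\ell\big(\sqrt{P_m}+\sqrt{P_{5m}}+\ell\big). \tag{16}$$

*Proof.* Replacing $V$ by $V^m$, we may take $m=1$. Let $b_k=\int e^{ikx}d\mu$, and rotate $\mu$ so that $b_2\ge0$. The second differences $e_k=b_{k+2}-2b_k+b_{k-2}$ obey
$$|e_k|\le\int(2-2\cos2x)\,d\mu=2\ell.$$
Moreover,
$$|b_5-e_3|^2-|b_{-1}-e_1|^2=|2b_3-b_1|^2-|2b_1-b_3|^2=3P_3-3P_1 .$$
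Expanding the left side gives
$$P_5-3P_3+2P_1=2\operatorname{Re}(\bar b_5e_3-\bar b_{-1}e_1)+|e_1|^2-|e_3|^2,$$
and Eq. (16) follows. ∎

For example, an $X$ gate acting on $|0\rangle$ with 1% depolarization per cycle has $R_k=[1+(-0.99)^k]/2$. At $m=1$, the left side of Eq. (16) is about $0.0100$ and the right side about $0.0046$. Five cycles thus certify a unital error.

More generally, let $U$ exchange $\psi$ with an orthogonal state $\psi'$. Write $\mathcal U$ for conjugation by $U$, and let
$$\mathcal E=\mathcal U\circ[(1-\gamma)\,\mathrm{id}+\gamma\mathcal M] \tag{17}$$
for any channel $\mathcal M$. Let $g_1$ and $g_2$ be the probabilities that $\mathcal M$ takes $\psi$ to $\psi'$ and $\psi'$ to $\psi$, and let $g=(g_1+g_2)/2$. We claim that Eq. (16) fails by at least $0.6\,gm\gamma$ whenever $m$ is odd and $0<m\gamma\le g/200$.

To see this, count the cycles in which $\mathcal M$ acts. For odd $k$, histories with no such cycle contribute nothing to $R_k$. Those with one contribute $\gamma(1-\gamma)^{k-1}(kg+g')$, where $g'=(g_1-g_2)/2$. The rest have probability at most $k^2\gamma^2/2$. Hence
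$$-k^2\gamma^2\le R_k-\gamma(kg+g')\le k^2\gamma^2/2 .$$
With $z=m\gamma$, this gives
$$3R_{3m}-R_{5m}-2R_m\ge2gz-41z^2\ge1.79\,gz.$$
It also gives $R_m\le2.01\,gz$ and $R_{5m}\le6.07\,gz$. Finally, $R_{2m}\ge(1-\gamma)^{2m}$ implies $\ell\le z$. The right side of Eq. (16) is therefore at most $4z(3.9\sqrt{gz}+z)\le1.13\,gz$, which proves the claim.

A statistical test forms confidence intervals for the four probabilities and rejects only if all values within them violate Eq. (16). The three odd-time probabilities are $O(gz)$, and $1-R_{2m}\le2z$. By Bernstein's inequality, $O(1/(gz))$ shots suffice at fixed confidence, which is $O(1/(g\gamma))$ cycles in total. At the largest allowed $m$ we have $z\ge g/600$, so SPAM errors up to a constant times $g^2$ are tolerated however small $\gamma$ is.

Two cases are of particular interest.

- For global depolarization, $g=1/d$, and the cost is $O(d/\gamma)$ cycles when $\gamma\le1/(200d)$.
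- Let $U$ flip one of $N$ qubits prepared in $|0\cdots0\rangle$, and let each qubit independently suffer a uniformly random Pauli error with probability $p\le1/(400N^2)$ per cycle. Then $\gamma\le Np$ and $g\gamma\ge p/2$, so $\gamma\le g/200$. The noise is detected with $O(1/p)$ shots of depth at most five, with a constant independent of $N$.

### B. Limits to Detection

We now show that the cost and the hypotheses of Theorem 2 reflect real obstructions. The proofs are in Appendix C. In the first three statements, the noise is global depolarization, that is, Eq. (17) with $\mathcal M(\rho)=I/d$. Its incoherent error is $\epsilon=\gamma(1-d^{-2})$.

**Theorem 4.**

*(a) For any $U$ and $\psi$, consider a possibly adaptive POE test that accepts every closed sequence and rejects this channel, each with probability at least $2/3$. In the worst case it uses at least $d/(3\gamma)$ cycles and $d/3$ shots.*

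*(b) For Haar-random $U$ and $d\ge4$, the entire sequence $R_k$ is closed with probability at least $1-12/(\gamma\sqrt d)$.*

*(c) For $U=I$, the sequence $R_k$ is closed for every $\gamma$.*

*(d) For every $w_1\in(1/2,1)$ there are weights $w_2,w_3>0$ with the following property. For every diagonal $U$ on $\mathbb C^3$, there are channels with unitary part $U$ and arbitrarily small $\epsilon>0$ whose entire sequence $R_k$ is closed.*

Part (a) shows that the $1/\epsilon_1$ scaling in Eq. (15) is optimal and that no choice of drive removes the dependence on $d$ for general noise. It also shows that Eq. (16) detects weak depolarization at the optimal cost in both $d$ and $\gamma$. By part (b), the threshold $\epsilon_0$ must decrease at least as fast as $d^{-1/2}$ for typical drives. Part (c) shows that some nonresonance condition is needed, and part (d) that the constant $1/2$ cannot be increased.

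## VI. Conclusions

In this paper we have shown that, for admissible drives and weak noise, one recurrence probability gives a necessary and sufficient signature of unitarity. The signature appears at a finite depth, and its violation excludes closed systems of every dimension. It detects every incoherent error, including unital errors, with a number of cycles that is optimal in the error strength.

Our results require a pure initial state and a bound on SPAM errors, whereas the asymptotic law of Ref. [1] also covers mixed states and needs no such bound. The constants in Theorem 2 have not been optimized and are far from practical, so Eq. (16) is the form suited to experiments. The optimal power of $d$ for general noise remains open.

## Appendix A: Construction of the Filters

Let $f(x)=|M^{-1}\sum_{k=0}^{M-1}e^{ikx}|^2$. Since $M$ is even, pairing consecutive terms gives $f(x)\le\cos^2(x/2)$, and so $1-f(x)\ge|x|_{\mathbb T}^2/\pi^2$. Summing the geometric series gives $f(x)\le\pi^2/(M|x|_{\mathbb T})^2$, which is at most $1/(4d^2)$ when $|x|_{\mathbb T}\ge\Delta/2$.

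Define
$$p_\omega(x)=\prod_{\omega'\in\Omega\setminus\{\omega\}}[1-f(x-\omega')],\qquad F(x)=\prod_{\omega'\in\Omega}[1-f(x-\omega')].$$
Both take values in $[0,1]$ and have degree at most $d^2M$, and $F$ vanishes on $\Omega$. If $\omega$ is a point of $\Omega$ nearest to $x$, all the others are at distance at least $\Delta/2$ from $x$, so $p_\omega(x)\ge3/4$. Hence $F\ge3v^2/(4\pi^2)\ge v^2/14$.

Next put $q=p_\omega/p_\omega(\omega)$, which takes values in $[0,4/3]$, and let $h_\omega=3q^2-2q^3$. This has degree at most $L$ and values in $[0,1]$. At each $\omega'\in\Omega$ it equals $\delta_{\omega\omega'}$, and its derivative $6q(1-q)q'$ vanishes. Bernstein's inequality for trigonometric polynomials gives $|h_\omega''|\le L^2$. Taylor's theorem completes the proof of Eq. (2).

## Appendix B: Expansion for Weak Noise

This appendix is a discrete-time version of the usual secular approximation [17], with explicit errors.

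Trace preservation gives $K_0=U(I-H)$, where $H=I-\sqrt{I-B}$ and $\|H\|\le\|B\|\le\nu$. Orthogonality of $K_0$ and $K_a$ means that $\operatorname{tr}J_a=\operatorname{tr}(HJ_a)$. Equation (10) follows from the Cauchy–Schwarz inequality.

Write $\mathcal E=\mathcal U\circ(\mathrm{id}+\mathcal D)$, where
$$\mathcal D(Z)=(I-H)Z(I-H)-Z+\sum_aJ_aZJ_a^\dagger ,$$
and let $\mathcal L(Z)=\sum_aJ_aZJ_a^\dagger-\frac12\{B,Z\}$. Since $B=2H-H^2$, we have $(\mathcal D-\mathcal L)(Z)=HZH-\frac12\{H^2,Z\}$. For Hermitian $Z$ it follows that
$$\|\mathcal D(Z)\|_1\le3\nu\|Z\|_1,\qquad\|(\mathcal D-\mathcal L)(Z)\|_1\le2\nu^2\|Z\|_1 .$$

The recursion $\tilde\rho_{k+1}-\tilde\rho_k=\mathcal U^{-k}\mathcal D\,\mathcal U^k(\tilde\rho_k)$ now gives Eq. (9). Replacing $\tilde\rho_k$ by $\rho_0$ and $\mathcal D$ by $\mathcal L$ in each step, we obtain
$$\Big\|\tilde\rho_t-\rho_0-\sum_{k=0}^{t-1}\mathcal U^{-k}\mathcal L\,\mathcal U^k(\rho_0)\Big\|_1\le\sum_{k=0}^{t-1}(9k+2)\nu^2\le5\tau^2 .$$

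The $(i,j)$ entry of the sum on the left is
$$\sum_{l,n}\sqrt{w_lw_n}\,\langle i|\mathcal L(|l\rangle\langle n|)|j\rangle\sum_{k=0}^{t-1}e^{ik(\theta_l-\theta_n-\theta_i+\theta_j)}.$$
Each matrix element of $\mathcal L$ has modulus at most $2\nu$, by the Cauchy–Schwarz inequality and $\operatorname{tr}B=\nu$. By condition 1, the frequency vanishes only if $(l,n)=(i,j)$, or if $i=j$ and $l=n$. These are the terms displayed in Eq. (11). In all other cases the geometric sum has modulus at most $\pi/\Delta$. Therefore
$$|E_{ij}|\le5\tau^2+\frac{2\pi d\nu}\Delta\le\frac{\kappa\tau}{20d}+\frac{L\tau}T\le\frac{\kappa\tau}{16d}.$$

## Appendix C: Proof of the Limits to Detection

For global depolarization,
$$R_k=(1-\gamma)^kR^U_k+\frac{1-(1-\gamma)^k}d .$$

**(a)** The sequence $P_k=(1-\gamma)^kR^U_k$ is closed, as noted in Sec. II, and $0\le R_k-P_k\le\min(1,k\gamma)/d$. Couple the two experiments shot by shot until their outcomes first differ. The probability that they ever differ is at most $\gamma/d$ times the budget of cycles, and at most $1/d$ times the budget of shots. A successful test requires this probability to be at least $1/3$.

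**(b)** For Haar-random $U$ and $k\ge1$, one has $\mathbb E|\operatorname{tr}U^k|^2=\min(k,d)$ [18]. By invariance under conjugation,
$$\mathbb ER^U_k=\frac{d+\min(k,d)}{d(d+1)}\le\frac2d .$$
Put $y_k=\sqrt{R_k}-d^{-1/2}$. Then $|y_k|\le\sqrt d\,(1-\gamma)^k|R^U_k-1/d|$, so $\mathbb E\sum_{k\ge1}|y_k|\le3/(\gamma\sqrt d)$. By Markov's inequality, the sum is at most $1/4$ with the stated probability. In that case
$$d^{-1/2}\delta_0+\Big(1-d^{-1/2}+2\sum_{k\ge1}y_k\cos kx\Big)\frac{dx}{2\pi}$$
is a probability measure with Fourier coefficients $\sqrt{R_{|k|}}$.

**(c)** Here $R_k=1/d+(1-1/d)(1-\gamma)^k$ is log-convex and nonincreasing, so $\sqrt{R_k}$ is positive, convex and nonincreasing. By Pólya's criterion, the even extension of such a sequence is positive definite. Hence $R_k$ has the form (1).

**(d)** Let $\Pi$ be the stochastic matrix with columns
$$\pi_1=(1-a,0,a)^{\mathsf T},\qquad\pi_2=(0,y,1-y)^{\mathsf T},\qquad\pi_3=s\pi_1+(1-s)\pi_2 .$$
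We first choose $a,y,s\in(0,1)$ and $w_3>0$, with $w_2=1-w_1-w_3$, such that
$$\Pi^2w=\Pi w,\qquad w^{\mathsf T}\Pi w=w_1^2,\qquad\frac ay+\frac a{\Pi_{33}}<1. \tag{18}$$
With $r=w_1+sw_3$, the two equalities read
$$s(1-r)(1-y)=ra(1-s),$$
$$r[(1-a)w_1+aw_3]+(1-r)[yw_2+(1-y)w_3]=w_1^2 .$$
At $w_3=0$ they are solved by $y=aw_1^2/w_2^2$ and $s=aw_1/[aw_1+(1-y)w_2]$. As $a\to0$, the left side of the inequality in Eq. (18) tends to $w_2^2/w_1^2<1$, so we fix a small $a$ for which it holds. At this solution the Jacobian in $(s,y)$ is triangular, with nonzero diagonal entries $aw_1+(1-y)w_2$ and $w_2^2$. The implicit function theorem then gives Eq. (18) for small $w_3>0$.

For $\lambda<1$, put $\Lambda=(1,\lambda,\lambda)^{\mathsf T}$. Let $\mathcal N$ multiply each off-diagonal entry $\rho_{ij}$ by $\Lambda_i\Lambda_j$, and act on the populations by the stochastic matrix $\lambda^2I+(1-\lambda^2)\Pi$. Its Choi matrix is the direct sum of a nonnegative diagonal block and
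$$\Lambda\Lambda^{\mathsf T}+(1-\lambda^2)\operatorname{diag}(-a,y,\Pi_{33}). \tag{19}$$
By Eq. (18) and the Cauchy–Schwarz inequality, $\operatorname{diag}(-a,y,\Pi_{33})$ is positive definite on $\mathbf 1^\perp$. Adding a large multiple of $\mathbf 1\mathbf 1^{\mathsf T}$ therefore makes it positive definite. By continuity, the matrix (19) is positive definite for $\lambda$ close to 1.

Thus $\mathcal N$ is a non-unitary channel that tends to the identity as $\lambda\to1$. The entries of the matrix (19) are positive, so by Perron's theorem the leading Kraus operator of $\mathcal N$ is diagonal and positive. Hence $\mathcal E=\mathcal U\circ\mathcal N$ has unitary part $U$.

The maps $\mathcal U$ and $\mathcal N$ commute. By Eq. (18), the populations after $k$ cycles are $\Pi w+\lambda^{2k}(w-\Pi w)$, and they contribute $w_1^2+\lambda^{2k}(w_2^2+w_3^2)$ to $R_k$. Adding the off-diagonal terms gives
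$$R_k=\Big|\sum_jw_j\Lambda_j^ke^{ik\theta_j}\Big|^2 .$$
This is Eq. (1) with $\mu$ a mixture of one atom and two Poisson kernels. ∎

## Appendix D: Admissibility of Typical Drives

For Haar-random $U$ and fixed $\psi$, the weights are uniform on the simplex, so $\Pr(w_j>u)=(1-u)^{d-1}$. The events $w_j>1/2$ are disjoint and have total probability $d\,2^{1-d}$. Union bounds give
$$\Pr(\min_j w_j<d^{-3})\le1/d,\qquad\Pr(\max_j w_j>1/3)\le d(2/3)^{d-1}.$$

The $r$-point correlation function of the eigenphases is the determinant of a positive semidefinite matrix with diagonal entries $d/2\pi$ [18]. By Hadamard's inequality it is at most $(d/2\pi)^r$. For fixed nonzero integers $n_1,\dots,n_r$, the expected number of tuples of distinct indices with $|\sum_an_a\theta_{j_a}|_{\mathbb T}<\Delta$ is thus at most $d^r\Delta/\pi$.

Condition 1 involves a bounded number of coefficient patterns, all with $r\le6$, so it fails with probability $O(d^6\Delta)$. It therefore holds almost surely for some $\Delta>0$, and with probability $1-O(1/d)$ for $\Delta=d^{-7}$.

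## References

[1] A. M. Green, T. Pandit, C. Huerta Alderete, N. M. Linke and R. Uzdin, *Probing the unitarity of quantum evolution through periodic driving*, arXiv:2212.10771.

[2] T. Pandit, A. M. Green, C. Huerta Alderete, N. M. Linke and R. Uzdin, *Bounds on the recurrence probability in periodically-driven quantum systems*, Quantum **6**, 682 (2022).

[3] J. Wallman, C. Granade, R. Harper and S. T. Flammia, *Estimating the coherence of noise*, New J. Phys. **17**, 113020 (2015).

[4] K. Chen, Q. Wang, P. Long and M. Ying, *Unitarity estimation for quantum channels*, IEEE Trans. Inf. Theory **69** (2023).

[5] J. P. Santos, I. Henao and R. Uzdin, *Scalable evaluation of incoherent infidelity in quantum devices*, arXiv:2305.19359.

[6] Y. Cai, *Optimal detection of dissipation in Lindbladian dynamics*, arXiv:2603.17736.

[7] J. Bao, Y. Cai and Z.-X. Shang, *Optimal tolerant testing of Lindbladian dissipation*, arXiv:2609.38160.

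[8] J. Helsen, F. Battistel and B. M. Terhal, *Spectral quantum tomography*, npj Quantum Inf. **5**, 74 (2019).

[9] K. Manos, M. Weilenmann and M. Navascués, *Timed demolition measurements*, arXiv:2507.06912.

[10] J. Ranieri, A. Chebira, Y. M. Lu and M. Vetterli, *Phase retrieval for sparse signals: uniqueness conditions*, arXiv:1308.3058.

[11] N. Sedlmayr, M. Fleischhauer and J. Sirker, *The fate of dynamical phase transitions at finite temperatures and in open systems*, arXiv:1711.10381.

[12] K. Zhang, C. Shu and K. Sun, *Dynamical quantum phase transitions and many-body backflow in open quantum systems*, arXiv:2509.03570.

[13] D. Pérez-García, M. M. Wolf, D. Petz and M. B. Ruskai, *Contractivity of positive and trace-preserving maps under $L_p$ norms*, J. Math. Phys. **47**, 083506 (2006).

[14] B. Sz.-Nagy and C. Foias, *Harmonic Analysis of Operators on Hilbert Space* (North-Holland, 1970).

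[15] A. Carignan-Dugas, M. Alexander and J. Emerson, *A polar decomposition for quantum channels*, Quantum **3**, 173 (2019).

[16] C. Delorme and S. Poljak, *Combinatorial properties and the complexity of a max-cut approximation*, Eur. J. Combin. **14**, 313 (1993).

[17] E. B. Davies, *Markovian master equations*, Commun. Math. Phys. **39**, 91 (1974).

[18] E. S. Meckes, *The Random Matrix Theory of the Classical Compact Groups* (Cambridge University Press, 2019).
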